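\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\done}[1]{\hspace*{\fill} $\square$(#1)\par\medskip}

\begin{document}

\title[Infinite families of knots with common surgeries]
{Infinite families of knots with common surgeries:\\
Annuli and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting along an annulus can produce infinitely many hyperbolic knots with a common Dehn surgery. Kegel and Piccirillo asked whether an infinite family of knots can have several common surgeries. We show that two Dehn fillings at distance at least two determine a one--cusped hyperbolic manifold of bounded volume up to finitely many possibilities. The bound on the distance is optimal. Consequently an infinite family of hyperbolic knots of bounded volume has at most two common surgeries, and if it has two, then their slopes are consecutive integers. For families obtained from a hyperbolic link by twisting along an annulus, we show that there is at most one common surgery.
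\end{abstract}

\maketitle

\section{Introduction}
\label{section:Introduction}

For a knot $K$ in the $3$--sphere $S^3$ and $r \in \Q$, write $K(r)$ for the result of $r$--surgery on $K$. More generally, $X(\alpha)$ denotes the Dehn filling of a $3$--manifold $X$ along a slope $\alpha$ on a boundary torus. The \textit{distance} $\Delta(\alpha, \beta)$ of two slopes is their geometric intersection number.

\begin{definition}[common surgery]
A family $\{K_n\}$ of knots has a \textit{common surgery} of slope $r \in \Q$ if the manifolds $K_n(r)$ are all homeomorphic.
\end{definition}

We do not require the homeomorphisms to preserve orientations, which only strengthens the finiteness results below.

Lickorish \cite{Li} found two distinct knots with a common surgery, and Osoinach \cite{Os} found infinitely many. In Osoinach's construction one takes knots $c_1, c_2$ in $S^3 - K$ which cobound an annulus in $S^3$ and also cobound an annulus, with the same boundary slopes, after a surgery on $K$. Twisting $n$ times along the first annulus is the pair of surgeries $(l - \frac{1}{n},\, l + \frac{1}{n})$ on $(c_1, c_2)$, where $l$ is the framing of the annulus. It changes $K$ to a knot $K_n$, but it changes neither $S^3$ nor the surgered manifold $M$; see Diagram 1.
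\[
\begin{CD}
(S^3, K) @>\text{twist along an annulus in } S^3>> (S^3, K_n) \\
@V{\text{surgery on } K}VV @VV{\text{surgery on } K_n}V \\
M @>>\text{twist along an annulus in } M> M
\end{CD}
\]
\begin{center}
\textsc{Diagram 1.}
\end{center}
\medskip

Teragaito \cite{Te} obtained a Seifert fiber space $M$ in this way, and Abe, Jong, Luecke and Osoinach \cite{AJLO} realized every integral slope. Knots obtained by surgeries on a fixed link have bounded volume. So there are infinite families of hyperbolic knots of bounded volume with one common surgery.

Kegel and Piccirillo \cite{KP} constructed pairs of knots with four common surgeries. They asked whether an infinite family of knots can have several common surgeries \cite[Section~5]{KP}. The meridian is always a common slope, giving $S^3$. Their question therefore concerns infinitely many manifolds with three or more prescribed Dehn fillings. Our main result is the following.

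\begin{theorem}
\label{distance}
Let $Y$ and $Y'$ be closed orientable $3$--manifolds, and let $V > 0$. There are only finitely many one--cusped hyperbolic $3$--manifolds $X$ of volume at most $V$ which have slopes $\alpha, \beta$ with
\[
X(\alpha) \cong Y, \qquad X(\beta) \cong Y', \qquad \Delta(\alpha, \beta) \ge 2.
\]
\end{theorem}

By the examples above, the theorem fails for distance one. Cooper and Lackenby \cite{CL} proved finiteness without a volume bound when a slope is long, for instance for $p/q$--surgeries on hyperbolic knots with $|q| > 22$. Theorem~\ref{distance} places no condition on the lengths of the slopes.

\begin{corollary}
\label{three}
An infinite family of hyperbolic knots of bounded volume has at most two common surgeries. If it has two, then their slopes are consecutive integers.
\end{corollary}

For twisting along an annulus we exclude consecutive integers as well.

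\begin{theorem}
\label{annulus}
Let $K \cup c_1 \cup c_2$ be a hyperbolic link in $S^3$. Let $(u_n, v_n)$, $n \ge 1$, be surgeries on $(c_1, c_2)$ which yield $S^3$, where the $u_n$ are pairwise distinct and so are the $v_n$. Then the images $K_n$ of $K$ have at most one common surgery.
\end{theorem}

\begin{remark}
These results do not answer the question of Kegel and Piccirillo in full. We leave open the case of two consecutive integers for general families of bounded volume, and we prove nothing about families of unbounded volume.
\end{remark}

Section~\ref{section:background} collects the known results that we use. In Section~\ref{section:constant} we show that a sequence of Dehn fillings with a constant result forces a cohomology class of Thurston norm zero which vanishes on the limit slopes (Proposition~\ref{existence}). We then compare the classes coming from different slopes (Lemma~\ref{closed} and Proposition~\ref{independent}). In Section~\ref{section:applications} we prove the statements above, together with a version for several annuli (Theorem~\ref{several}).

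\section{Dehn fillings, limit slopes and the Thurston norm}
\label{section:background}

All $3$--manifolds are compact, connected and orientable, and their boundaries are unions of tori. A manifold is \textit{hyperbolic} if its interior has a complete hyperbolic metric of finite volume.

Slopes on a torus $T$ are points of the projective line of $H_1(T; \R)$, and we take limits in this circle. A sequence of pairwise distinct slopes has lengths tending to infinity. Hence, if $s_n$ are pairwise distinct, $s_n \to \sigma$, $s'_n \to \sigma'$, and $\Delta(s_n, s'_n)$ is bounded, then $\sigma = \sigma'$.

\begin{definition}[filling sequence]
Let $T_1, \dots, T_k$ $(k \ge 1)$ be boundary tori of $W$. A \textit{filling sequence} on them is a sequence $s_n = (s_n^1, \dots, s_n^k)$ such that, for each $i$, the slopes $s_n^i$ on $T_i$ are pairwise distinct and converge. We call the limit $\sigma_i$ the \textit{limit slope} on $T_i$; it may be irrational. The sequence is \textit{constant} if the manifolds $W(s_n)$ are all homeomorphic.
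\end{definition}

If $W$ is hyperbolic, then $W(s_n)$ is hyperbolic for large $n$, and the cores of the filling are geodesics whose lengths tend to zero \cite{Th1}. Thus a hyperbolic manifold has no constant filling sequence.

\begin{lemma}
\label{fixed slope}
Let $N$ be hyperbolic with boundary $T \cup T_1 \cup \dots \cup T_k$, and let $s_n$ be a filling sequence on $T_1, \dots, T_k$. If $\alpha_n$ are slopes on $T$ such that the manifolds $N(\alpha_n, s_n)$ are all homeomorphic, then $\alpha_n$ takes only finitely many values.
\end{lemma}

\textsc{Proof.}
Otherwise a subsequence of $(\alpha_n, s_n)$ is a constant filling sequence for $N$.
\done{Lemma~\ref{fixed slope}}

We write $x_W$ for the Thurston norm on $H^1(W; \R) \cong H_2(W, \partial W; \R)$ \cite{Th2}. It is a seminorm, and it is a norm if $W$ is hyperbolic. Its kernel is spanned by integral classes, and an integral class lies in the kernel exactly when it is represented by a union of spheres, disks, annuli and tori. If an incompressible torus separates an irreducible manifold $W$ into $W'$ and $W''$, then
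\begin{equation}
\label{additive}
x_W(\varphi) \le x_{W'}(\varphi|_{W'}) + x_{W''}(\varphi|_{W''}).
\end{equation}

Let $\alpha$ be a slope on a boundary torus $T$ of $N$. We identify $H^1(N(\alpha); \R)$ with the space of classes in $H^1(N; \R)$ which vanish on $\alpha$, and we abbreviate $x_{N(\alpha)}$ to $x_\alpha$. If $\varphi|_T = 0$, then $x_\alpha(\varphi)$ is defined for all $\alpha$, and $x_\alpha(\varphi) \le x_N(\varphi)$.

We need two theorems from sutured manifold theory. Assertion (1) below is due to Gabai \cite[Theorem~1.8 and Corollary~2.4]{Ga2}. For (2), see Baker and Taylor \cite[Theorem~3.1]{BT} and the earlier papers of Lackenby \cite{La} and Wu \cite{Wu}.

\begin{theorem}
\label{sutured}
Let $N$ be hyperbolic and $T$ a boundary torus of $N$. Let $\varphi$ be an integral class with $\varphi|_T = 0$, and suppose that $x_\alpha(\varphi) < x_N(\varphi)$. Then the following hold for every slope $\beta \ne \alpha$ on $T$.
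\begin{enumerate}
\item $N(\beta)$ is irreducible, and $x_\beta(\varphi) = x_N(\varphi)$.
\item If an essential orientable surface $Q \subset N$ meets $T$ in $q > 0$ curves of slope $\beta$, then $q\, \Delta(\alpha, \beta) \le -\chi(Q)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Scharlemann \cite{Sc}]
\label{cable}
Let $Z$ be an irreducible $3$--manifold whose boundary is an incompressible torus. If $Z(\alpha)$ contains a nonseparating sphere and $Z(\beta)$ is reducible, where $\beta \ne \alpha$, then $\partial Z$ is a boundary component of a cable space in $Z$ whose fiber has slope $\beta$.
\end{theorem}

We also use two standard consequences of the classification of Seifert fibrations and the theory of torus decompositions \cite{Jo, Or}.
\begin{itemize}
\item[(F1)] Up to isomorphism, a closed $3$--manifold has only finitely many Seifert fibrations over any given orbifold. It has only finitely many whose base is not a sphere with at most two cone points.
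\item[(F2)] For each $j$, a closed irreducible $3$--manifold contains only finitely many families of $j$ disjoint incompressible tori, up to homeomorphism.
\end{itemize}

\section{Constant filling sequences and classes of norm zero}
\label{section:constant}

Gordon \cite{Go} and Martelli \cite{Ma} showed that disks and annuli account for infinitely many fillings with the same result. We need a cohomological form of this principle which keeps track of the limit slopes.

\begin{definition}[adapted class]
Let $\partial W = T_1 \cup \dots \cup T_k$, with a possibly irrational slope $\sigma_i$ on each $T_i$. A class $\varphi \in H^1(W; \R)$ is \textit{adapted} if it has the following properties.
\begin{enumerate}
\item $x_W(\varphi) = 0$.
\item $\varphi$ vanishes on $\sigma_i$ for every $i$.
\item $\varphi|_{T_i} \ne 0$ for some $i$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{existence}
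If $W$ has a constant filling sequence on all of its boundary tori, then it has a class adapted to the limit slopes.
\end{proposition}

\textsc{Proof.}
We pass to subsequences freely. Let $W_0$ be a prime summand of $W$ with nonempty boundary. The corresponding fillings of $W_0$ are connected summands of a fixed manifold, so we may assume that they are all homeomorphic. An adapted class of $W_0$ extends by zero to an adapted class of $W$. Hence we may assume that $W$ is irreducible.

If $W$ is a solid torus, then $H_1(W(s_n))$ determines the distance from $s_n^1$ to the meridian. Thus $\sigma_1$ is the meridian, and every nonzero class is adapted. If $W = T^2 \times I$, then $\Delta(s_n^1, s_n^2)$ is constant for the same reason. Thus $\sigma_1 = \sigma_2$, and a nonzero class vanishing on this slope is adapted.

In the remaining cases $\partial W$ is incompressible. Cut $W$ along its JSJ tori into hyperbolic and Seifert pieces, and fix a fibration of each Seifert piece. No piece is a solid torus or $T^2 \times I$, and the fibers on the two sides of a JSJ torus have different slopes. We use induction on the number of pieces, regarding $T^2 \times I$ as having none.

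Suppose that $T_i$ lies in a Seifert piece, with fiber slope $f$. We may assume that $d_n^i = \Delta(s_n^i, f)$ is positive, and that it is either constant or tends to infinity. The fibration extends over the filling, whose core has index $d_n^i$. Call $T_i$ \textit{vertical} if $\sigma_i = f$. If $d_n^i$ is constant, then $T_i$ is vertical.

If some piece contains two vertical tori, then the class of a fibered annulus joining them is adapted. So we assume from now on that
\begin{equation}
\label{one vertical}
\text{each piece contains at most one vertical torus.}
\end{equation}

\begin{claim}
\label{collapse}
After passing to a subsequence, there are a Seifert piece $P$ and a component $B$ of $\partial P$ with the following property: the other components of $\partial P$ lie in $\partial W$, and filling them along $s_n$ turns $P$ into a solid torus.
\end{claim}

We first deduce the proposition from the claim. The base of $P$ is a disk, bounded by the image of $B$, with some holes and cone points. There are at least two of these, since $P$ is neither a solid torus nor $T^2 \times I$. All but at most one of them are holes with $d_n^i = 1$, and these correspond to vertical tori. By \eqref{one vertical} there are exactly two. One corresponds to a torus, say $T_1$, with $d_n^1 = 1$. The other is a cone point or corresponds to a non-vertical torus $T_2$.

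After removing a neighborhood of the exceptional fiber, if there is one, $P$ becomes the product of a pair of pants and a circle. On each boundary torus, record the slope $a[\text{section}] + b[\text{fiber}]$ as $b/a$, so that the fiber is $\infty$. Then $s_n^1$ is an integer $t_n$ with $|t_n| \to \infty$. The slope $u_n$ filled at the other hole is bounded, being constant or convergent to a slope other than the fiber. The meridian of the resulting solid torus is the slope $s'_n = -(t_n + u_n)$ on $B$. So $s'_n$ converges to the fiber, and we may assume that the $s'_n$ are pairwise distinct.

Write $W = P \cup_B W'$, where $W'$ is a collar of $B$ if $B \subset \partial W$. The slopes $s'_n$, together with the $s_n^i$ on the other boundary tori of $W'$, form a constant filling sequence for $W'$. By induction $W'$ has an adapted class $\varphi'$, which vanishes on the fiber in $B$. Let $a \in H^1(P; \R)$ be the class of a fibered annulus joining $B$ to $T_1$. Then $\varphi'|_B = c\, a|_B$ for some $c \in \R$, so there is a class $\varphi$ on $W$ restricting to $\varphi'$ and $c\, a$. It has norm zero by \eqref{additive}, and it vanishes on every limit slope. If $c \ne 0$, then $\varphi|_{T_1} \ne 0$. If $c = 0$, then $\varphi'$ is nonzero on a component of $\partial W' - B$. Thus $\varphi$ is adapted.

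\medskip
\textsc{Proof of Claim~\ref{collapse}.}
Suppose that the claim is false.

Assume first that $W$ is a single piece. It is not hyperbolic, so it is Seifert fibered. If some $d_n^i$ tends to infinity, then by (F1) the base of $W(s_n)$ is, for large $n$, a sphere with at most two cone points. The claim then holds with $B = T_i$. Otherwise $k = 1$ by \eqref{one vertical}. The fibrations of the $W(s_n)$ then have a fixed base orbifold and unbounded Euler numbers, contrary to (F1).

Now assume that $W$ has JSJ tori. For a piece $P$, let $P_n$ be the result of filling $P \cap \partial W$ along $s_n$. For large $n$, each $P_n$ is hyperbolic or is a Seifert fiber space with boundary other than a solid torus. Hence $W(s_n)$ is irreducible, and the JSJ tori of $W$ remain incompressible in it. By (F2), after passing to a subsequence and renumbering, there are orientation preserving homeomorphisms
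\[
h_n : W(s_1) \to W(s_n)
\]
which preserve each of these tori and its two sides. In particular $P_n \cong P_1$ for every piece $P$.

It follows that no hyperbolic piece meets $\partial W$ and that no $d_n^i$ tends to infinity. So each $T_i$ is vertical, and each piece contains at most one of them. A hyperbolic piece has a finite mapping class group. Passing to a further subsequence and composing with the inverse of its first term, we may assume that $h_n$ fixes every slope on the boundary of every hyperbolic piece. If $P$ is a Seifert piece and $P_n \not\cong T^2 \times I$, then $h_n$ fixes the fiber slopes on $\partial P_n$. Indeed, the fibration of $P_n$ is unique up to isotopy, except for the twisted $I$--bundle over the Klein bottle, whose two fibrations are not isomorphic.

We next show that no $P_n$ is $T^2 \times I$. Such a piece $P$ is the product of a pair of pants and a circle, with one boundary torus filled at distance one from the fiber. Consider a maximal chain of $m \ge 1$ consecutive pieces of this kind. Identify the tori of the chain by the product structure for $n = 1$, and let $f_1, \dots, f_m$ be the fiber slopes, so that $f_j \ne f_{j+1}$. The product structure for general $n$ identifies the two ends by
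\[
g_n = \tau_m^{t_m} \cdots \tau_1^{t_1},
\]
where $\tau_j$ is the Dehn twist along $f_j$, and the integers $t_j = t_j(n)$ satisfy $|t_j| \to \infty$. For slopes $v$ and $w$, the algebraic intersection number $\langle g_n v, w \rangle$ is a polynomial of degree at most one in each $t_j$. Its coefficient of $t_1 \cdots t_m$ is
\[
\pm \langle v, f_1 \rangle \langle f_1, f_2 \rangle \cdots \langle f_m, w \rangle .
\]
Therefore $\Delta(g_n v, w) \to \infty$ whenever $v \ne f_1$ and $w \ne f_m$.

If the chain does not close up, then the previous paragraph but one provides slopes $v \ne f_1$ and $w \ne f_m$ at its ends which are fixed by $h_n$. Then $\Delta(g_n v, w) = \Delta(v, w)$, a contradiction. If the chain closes up, then $W(s_n)$ is a torus bundle with monodromy $A g_n$, where $A$ is independent of $n$ and $A f_m \ne f_1$. The coefficient of $t_1 \cdots t_m$ in the trace of $A g_n$ is $\pm \langle A f_m, f_1 \rangle \prod_{j<m} \langle f_j, f_{j+1} \rangle \ne 0$. So the torsion of $H_1(W(s_n))$ is unbounded, again a contradiction.

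Thus $h_n$ fixes two distinct slopes on each JSJ torus of $W$. As it preserves orientation, it acts on the first homology of that torus by $\pm 1$, and fixes every slope. Take the piece containing $T_1$, and fill its other boundary tori along fixed slopes different from the fiber. Filling $T_1$ along $s_n^1$ now gives homeomorphic closed Seifert fiber spaces with a fixed base orbifold and unbounded Euler numbers. This contradicts (F1).
\done{Claim~\ref{collapse} and Proposition~\ref{existence}}

For the rest of this section, $N$ is a hyperbolic manifold with boundary $T \cup T_1 \cup \dots \cup T_k$, and $\sigma_i$ is a possibly irrational slope on $T_i$. For a slope $\alpha$ on $T$, put
\[
U_\alpha = \{ \varphi \in H^1(N; \R) \mid \varphi|_T = 0, \ x_\alpha(\varphi) = 0 \}.
\]
This is a rational subspace, being the intersection of two such subspaces.

\begin{lemma}
\label{closed}
Let $\alpha \ne \beta$, and let $\varphi$ and $\psi$ be adapted classes of $N(\alpha)$ and $N(\beta)$, respectively. Then $\varphi \in U_\alpha$ or $\psi \in U_\beta$.
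\end{lemma}

\textsc{Proof.}
The restrictions of $\varphi$ and $\psi$ to $T_i$ both vanish on $\sigma_i$, so they are linearly dependent and $\langle \varphi \smile \psi, [T_i] \rangle = 0$. Since $\partial N$ is null-homologous in $N$, also $\langle \varphi \smile \psi, [T] \rangle = 0$. If $\varphi|_T$ and $\psi|_T$ were both nonzero, they would have the same kernel. But these kernels would be $\alpha$ and $\beta$.
\done{Lemma~\ref{closed}}

Different slopes may reduce the norms of different classes; see Sela \cite{Se}. For classes whose norms drop to zero there is the following restriction.

\begin{proposition}
\label{independent}
For distinct slopes $\alpha_1, \alpha_2, \alpha_3$ on $T$, the sum $U_{\alpha_1} + U_{\alpha_2} + U_{\alpha_3}$ is direct.
\end{proposition}

\textsc{Proof.}
Write $x = x_N$ and $x_j = x_{\alpha_j}$. By Theorem~\ref{sutured}(1), an integral class $\psi$ with $\psi|_T = 0$ satisfies $x_j(\psi) < x(\psi)$ for at most one $j$. In particular, any two of the three subspaces intersect trivially.

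If the sum is not direct, then there are nonzero integral classes $\varphi_j \in U_{\alpha_j}$ with $\varphi_1 + \varphi_2 + \varphi_3 = 0$. We have $x_i(\varphi_j) = x(\varphi_j)$ for $i \ne j$, and adding $\varphi_1$ does not change $x_1$. Hence
\[
x(\varphi_2) = x_1(\varphi_2) = x_1(\varphi_3) = x(\varphi_3).
\]
Denote this positive number by $m$, and put $\psi = \varphi_2 - \varphi_3 = 2\varphi_2 + \varphi_1$. Then $x(\psi) \ge x_1(\psi) = 2m$, whereas $x_2(\psi) = x_2(\varphi_3) = m$ and $x_3(\psi) = x_3(\varphi_2) = m$. So two slopes reduce the norm of $\psi$, a contradiction.
\done{Proposition~\ref{independent}}

\section{Common surgeries on infinite families}
\label{section:applications}

\subsection{Families of bounded volume}
\label{subsection:volume}
\mbox{}\medskip

\textsc{Proof of Theorem~\ref{distance}.}
Suppose that there are infinitely many such manifolds $X_n$, with slopes $\alpha_n, \beta_n$. By the theorem of J{\o}rgensen and Thurston \cite[Chapter~5]{Th1}, we may assume that $X_n = N(s_n)$. Here $N$ is hyperbolic with boundary $T \cup T_1 \cup \dots \cup T_k$, $k \ge 1$, and $s_n$ is a filling sequence on $T_1, \dots, T_k$. By Lemma~\ref{fixed slope} we may assume that $\alpha_n = \alpha$ and $\beta_n = \beta$ are fixed slopes on $T$.

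The sequence $s_n$ is constant for both $N(\alpha)$ and $N(\beta)$. So both have adapted classes, by Proposition~\ref{existence}. By Lemma~\ref{closed} we may assume that $U_\alpha \ne 0$. A nonzero integral class $\varphi \in U_\alpha$ satisfies $0 = x_\alpha(\varphi) < x_N(\varphi)$, so Theorem~\ref{sutured} applies.

The manifold $N(\beta)$ has nonempty boundary and is not hyperbolic. Hence it contains an essential sphere, disk, annulus or torus. Choose a surface of the first of these types which occurs, meeting the filling solid torus in the least possible number $q$ of meridian disks. Since $N$ is hyperbolic, $q > 0$. By minimality the part $Q$ of the surface in $N$ is essential, and $-\chi(Q) \le q$. Theorem~\ref{sutured}(2) gives $\Delta(\alpha, \beta) \le 1$, a contradiction.
\done{Theorem~\ref{distance}}

\textsc{Proof of Corollary~\ref{three}.}
The knots have infinitely many different exteriors \cite{GL}. By Theorem~\ref{distance}, their common slopes together with $1/0$ are pairwise at distance one. So the common slopes are integers, and any two of them differ by one.
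\done{Corollary~\ref{three}}

\begin{remark}
If $K$ is amphichiral, then $K(r) \cong K(-r)$, and $r$, $-r$ are never consecutive integers. Thus for $r \ne 0$ only finitely many amphichiral hyperbolic knots of bounded volume have a given $r$--surgery.
\end{remark}

\subsection{Twisting along one annulus}
\label{subsection:one}

\begin{proposition}
\label{two curves}
Let $N$ be the exterior of a hyperbolic link $K \cup c_1 \cup c_2$ in $S^3$, with boundary tori $T, T_1, T_2$. Let $\mu$ be the meridian of $K$, and fix possibly irrational slopes $\sigma_i$ on $T_i$. If $N(\mu)$ has an adapted class, then $N(\alpha)$ has an adapted class for at most one slope $\alpha \ne \mu$.
\end{proposition}

\textsc{Proof.}
Suppose that $\varphi_\mu, \varphi_\beta, \varphi_\gamma$ are adapted classes for distinct slopes $\mu, \beta, \gamma$. Let $e_0, e_1, e_2 \in H^1(N; \R)$ be the linking numbers with $K, c_1, c_2$. A class which vanishes on $\mu$ lies in the plane spanned by $e_1$ and $e_2$.

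By Lemma~\ref{closed}, at least two of our three classes vanish on $T$. By Proposition~\ref{independent}, those which do are linearly independent. So exactly two of them vanish on $T$, and they span this plane. Hence $e_1$ and $e_2$ vanish on $T$, $\sigma_1$ and $\sigma_2$. This means that all three linking numbers of the link are zero and that $\sigma_i$ is the preferred longitude of $c_i$. In particular, every class of $N$ vanishes on $\sigma_1$ and $\sigma_2$.

For $\alpha = \mu, \beta, \gamma$, choose an integral class in the kernel of $x_\alpha$ which is nonzero on $T_1$ or $T_2$. Represent it by spheres, disks, annuli and tori, capping off any inessential boundary curves. The class of some component $A_\alpha$ is nonzero on $T_1$ or $T_2$. Then $A_\alpha$ is a disk or an annulus, and its boundary curves have slopes $\sigma_i$. Its class is adapted, so we may assume that $\varphi_\alpha = [A_\alpha]$. As before, exactly two of these classes vanish on $T$. One of them is $\varphi_\mu$, since $e_1$ and $e_2$ vanish on $T$. Say that the other is $\varphi_\beta$.

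Theorem~\ref{sutured}(1), applied to $\varphi_\beta$, shows that $N(\mu)$ is irreducible. So $c_1 \cup c_2$ is not split, and $A_\mu$ is not a disk. If both boundary curves of $A_\mu$ were on the same torus, they would be coherently oriented, and $S^3$ would contain a Klein bottle. Hence $A_\mu$ joins $T_1$ to $T_2$. It follows that $c_1$ and $c_2$ are parallel copies, with linking number zero, of a nontrivial knot $C$.

Let $Z = N(\sigma_1, \sigma_2)$, so that $\partial Z = T$ and $H^1(Z; \R) = H^1(N; \R)$. Call a cohomology class of a closed $3$--manifold \textit{spherical} if it is a linear combination of classes of embedded spheres. Equivalently, it vanishes on every irreducible connected summand. Thus a class of a connected sum is spherical if and only if its restriction to each summand is spherical. Capping off $A_\alpha$ shows that $\varphi_\alpha$ is spherical in $Z(\alpha)$. Sliding $c_2$ over $c_1$ gives
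\[
Z(\mu) \cong C(0) \,\sharp\, (S^1 \times S^2),
\]
and $C(0)$ is irreducible \cite[Corollary~8.3]{Ga3}. Therefore every spherical class of $Z(\mu)$ is a multiple of $\varphi_\mu$.

Write $Z = Z_0 \,\sharp\, Z_1$, where $Z_0$ is irreducible with boundary $T$ and $Z_1$ is closed. Suppose that $\varphi_\beta$ vanishes on $Z_0$. Then it is a spherical class of $Z_1$, and hence of $Z(\mu) = Z_0(\mu) \,\sharp\, Z_1$. This contradicts the independence of $\varphi_\beta$ and $\varphi_\mu$. So $\varphi_\beta|_{Z_0} \ne 0$.

Since $\varphi_\beta$ vanishes on $T$ and $\varphi_\gamma$ does not, their restrictions to $Z_0$ are linearly independent. Consequently $b_1(Z_0) \ge 2$, and both $Z_0(\beta)$ and $Z_0(\gamma)$ contain nonseparating spheres. In particular, $Z_0$ is neither a solid torus nor the twisted $I$--bundle over the Klein bottle. By Theorem~\ref{cable}, applied in both directions, $\beta$ and $\gamma$ are both fiber slopes of the JSJ piece of $Z_0$ containing $T$. That piece has a unique Seifert fibration, so $\beta = \gamma$, a contradiction.
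\done{Proposition~\ref{two curves}}

\textsc{Proof of Theorem~\ref{annulus}.}
Let $N$ be the exterior of the link. Passing to a subsequence, we may assume that $(u_n, v_n)$ is a filling sequence. It is constant for $N(\mu)$. Suppose that the $K_n$ have two common surgeries. By Lemma~\ref{fixed slope} we may assume that these correspond to fixed slopes $\beta, \gamma$ on $T$, and $\mu, \beta, \gamma$ are distinct. Proposition~\ref{existence} gives adapted classes for all three, contrary to Proposition~\ref{two curves}.
\done{Theorem~\ref{annulus}}

\subsection{Twisting along several annuli}
\label{subsection:several}

One may try to obtain a second common surgery by twisting along many curves, paired by annuli in a different way in each surgered manifold. We show that this is impossible.

Let $N$ be the exterior of a hyperbolic link $K \cup c_1 \cup \dots \cup c_k$ in $S^3$, $k \ge 1$, with boundary tori $T, T_1, \dots, T_k$. Fix a slope $\sigma_i$ on each $T_i$. A \textit{twisting surface} in $N(\alpha)$ is a disk, or an annulus joining two different boundary tori, whose boundary curves have slopes $\sigma_i$. We say that $\alpha$ is \textit{absorbing} if each $T_i$ meets some twisting surface in $N(\alpha)$. In Diagram 1 the meridian and the surgery slope are both absorbing.

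\begin{theorem}
\label{several}
If the meridian of $K$ is absorbing, then at most one other slope is absorbing.
\end{theorem}

\textsc{Proof.}
Suppose that the meridian and two other slopes are absorbing. For each of these slopes $\alpha$, let $E_\alpha \subset H^1(N; \R)$ be the span of the classes of twisting surfaces in $N(\alpha)$. Each such class is adapted and is nonzero on at most two of the $T_i$. Each $T_i$ occurs, so $\dim E_\alpha \ge \lceil k/2 \rceil$.

By Lemma~\ref{closed}, we have $E_\alpha \subset U_\alpha$ for at least two of the three slopes. For the remaining slope, $E_\alpha \cap U_\alpha$ has codimension at most one in $E_\alpha$, since the classes in $E_\alpha$ already vanish on $\alpha$. The classes of $N$ which vanish on $T$ form a space of dimension at most $k$. Proposition~\ref{independent} now gives
\[
3 \lceil k/2 \rceil - 1 \le k.
\]
This forces $k = 2$, which is excluded by Proposition~\ref{two curves}.
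\done{Theorem~\ref{several}}

\end{document}
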